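# Strong polynomial delay for solutions produced by Boolean closure operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mary and Strozecki proved that the closure of $m$ Boolean vectors of size $n$ by a fixed set of coefficient-wise operations can be enumerated with polynomial delay. For some operations their delay is linear in $m$, which may be exponential in $n$. For others it is $n^k$, where $k$ depends on the operations. We remove both dependencies: after a polynomial precomputation, a single algorithm, which receives the operations as part of its input, enumerates every Boolean closure with delay $O(n^2)$. If operators that overwrite one coefficient are also allowed, the delay is $O(n^3)$. This extension rests on a deterministic algorithm which lists the models of an arbitrary DNF formula on $n$ variables with delay $O(n^3)$ and polynomial space. It refutes the DNF Enumeration Conjecture of Capelli and Strozecki.

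## 1 Introduction

An enumeration algorithm lists a set of solutions without repetition, and its *delay* is the longest time it spends between two outputs. A delay polynomial in the input is a weak guarantee when the input is much larger than a solution, as happens for a family of sets or a DNF formula. One then asks for *strong polynomial delay*: after a precomputation polynomial in the input, the delay must be polynomial in the size of one solution [7].

We study this question for closures. Given a set $\mathcal S$ of $m$ Boolean vectors of size $n$ and a set $\mathcal F$ of Boolean operations, the task is to list all vectors obtained from $\mathcal S$ by applying the operations coefficient-wise. Mary and Strozecki [12] proved that, for every fixed $\mathcal F$, membership in the closure is decidable in polynomial time and the closure can be enumerated with polynomial delay. Their bounds have two weaknesses.

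The first is the dependency on $m$. For unions, intersections and two further families of operations, their delay is $O(mn)$. They ask whether the same dependency can be avoided for the models of a DNF formula with $m$ terms.

Capelli and Strozecki [7] obtained strong polynomial delay for monotone DNF and for $k$-DNF. For general DNF they obtained average delay $O(nm^{1-\log_3 2})$, which they later turned into a worst-case bound up to a factor polynomial in $n$ [8]. Their *DNF Enumeration Conjecture* states that strong polynomial delay is impossible in general. For unions, the arXiv version of [7] states an average delay of $O(n)$ and leaves strong polynomial delay open. Strozecki's later thesis lists even an average delay of $o(m)$ as open [15, Open problem 5.2], and suggests that strong polynomial delay is unlikely.

The second weakness is the dependency on $\mathcal F$. For the threshold function of arity $k+1$, the delay in [12] is $O(n^k)$. Membership is coNP-complete when $k$ is part of the input [12], which is an obstacle to improving their backtrack search.

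We overcome both weaknesses.

* Every Boolean closure can be enumerated with delay $O(n^2)$, with a constant independent of $m$ and of $\mathcal F$ (Theorem 2).
* With the non uniform operators of [12], which set one coefficient to $0$ or to $1$, the delay is $O(n^3)$ (Theorem 11).
* The models of any DNF formula can be enumerated in lexicographic order with delay $O(n^2\log(mn))$, which is $O(n^3)$, and polynomial space (Theorem 12). Hence the DNF Enumeration Conjecture is false.

The improvement sometimes costs memory. Our $O(n^2)$ algorithms for unions, intersections and threshold functions store the solutions, whereas the algorithms of [12] use polynomial space. For fixed $\mathcal F$, we obtain strong polynomial delay together with polynomial space in every case except unions and intersections, where we do not know whether this is possible.

### 1.1 Organization of the paper

Section 2 fixes the model and the notation. Section 3 proves the main theorem by going through Post's lattice. Section 4 treats non uniform operators and DNF formulas. Earlier techniques are credited where they are used.

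## 2 Preliminary

We write $[n]=\{1,\dots,n\}$ and identify a vector of $\{0,1\}^n$ with a subset of $[n]$. A *subcube* is a set of vectors obtained by fixing some coordinates and leaving the others free. The input set $\mathcal S$ is nonempty and has no repetition, so $m\le 2^n$.

### 2.1 Complexity

We use a random access machine with unit-cost arithmetic, bitwise operations and indirect addressing on words of $O(n)$ bits. Words of this size are needed to address an exponential memory. Charging for each bit would multiply our delays by a polynomial in $n$, so strong polynomial delay does not depend on this choice. Dictionaries of vectors are binary tries, with cost $O(n)$ per operation.

The following buffering argument is folklore, see [8].

**Lemma 1.** *Let $A$ be a procedure producing distinct solutions, and let $d,B$ be known positive integers.*

1. *If, for every $\tau$ up to its running time, $A$ produces at least $\tau/d-B$ solutions in its first $\tau$ steps, then the solutions can be enumerated with precomputation $O(dB)$ and delay $O(d)$.*
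2. *If the same bound holds for every interval of $\tau$ consecutive steps, then $O(dB)$ words suffice in addition to the space of $A$.*

*Proof.* Send the solutions of $A$ to a queue. Run $A$ for $dB$ steps, then proceed in rounds: run $A$ for $d$ steps and output one element of the queue. When the $j$th output is due, $A$ has either produced $j$ solutions or halted. Once it has halted, empty the queue.

For the second item, do not run $A$ in a round that starts with more than $B$ queued solutions. Such a round leaves at least $B$ solutions in the queue. If the next $j$ rounds all run $A$, they add at least $j-B$ solutions, and only $j-1$ are removed before the last output of these rounds. So the queue is nonempty whenever an output is due, and its size is $O(dB)$. ∎

### 2.2 Closure of families by set operations

Boolean operations act on vectors coefficient by coefficient. The closure $Cl_{\mathcal F}(\mathcal S)$ is the least superset of $\mathcal S$ closed under $\mathcal F$. It depends only on the *clone* $C=\langle\mathcal F\rangle$, the set of operations obtained by composing projections and members of $\mathcal F$. Constants are regarded as unary operations.

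An operation $f$ is *idempotent* if $f(x,\dots,x)=x$. The idempotent operations of $C$ form a clone, denoted by $C^{\mathrm{id}}$. The *dual* of $f$ is $\bar f(x_1,\dots,x_t)=\neg f(\neg x_1,\dots,\neg x_t)$. The threshold function $Th_k^{k+1}$ has $k+1$ arguments and is true when at least $k$ of them are. The majority function $maj$ is $Th_2^3$.

## 3 The Boolean Domain

**Theorem 2.** *There is a deterministic algorithm which, given $\mathcal S\subseteq\{0,1\}^n$ and the truth tables of a finite set $\mathcal F$ of Boolean operations, enumerates $Cl_{\mathcal F}(\mathcal S)$ with delay $O(n^2)$ after a polynomial precomputation. The constant in the delay and the degree of the polynomial are absolute. The same holds if the clone $\langle\mathcal F\rangle$ is given by its name in Post's lattice, with its parameter $k$ in binary.*

*Moreover, for each fixed $\mathcal F$ such that $\langle\mathcal F\rangle^{\mathrm{id}}$ is neither $\langle\wedge\rangle$ nor $\langle\vee\rangle$, there is an algorithm with strong polynomial delay and polynomial space.*

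We use the following consequences of Post's classification [14], which can be read from the table of clones in [4]. Every Boolean clone $C$ is generated by $C^{\mathrm{id}}$ and the unary operations of $C$. Up to duality, $C^{\mathrm{id}}$ is one of the following clones.

| Clone | Description |
|---|---|
| $I_2$ | the projections |
| $E_2$ | generated by $\wedge$ |
| $L_2$ | generated by $x+y+z$ |
| $D_2,\ D_1,\ M_2,\ R_2$ | four clones containing $maj$ |
| $S_{10}^k$, $2\le k\le\infty$ | generated by $x\wedge(y\vee z)$ and, if $k<\infty$, $Th_k^{k+1}$ |
| $S_{12}^k$, $2\le k\le\infty$ | generated by $x\wedge(y\to z)$ and, if $k<\infty$, $Th_k^{k+1}$ |

The name of $\langle\mathcal F\rangle$ can be computed in polynomial time from the truth tables. Indeed, every clone is defined by a conjunction of properties from the following list and their duals [4]: preserving $0$; being monotone, self-dual, affine, essentially unary, or a conjunction or constant; and being $1$-separating of degree $k$. The last property means that any $k$ true points have a common coordinate equal to $1$. For an operation of arity $r$, a breadth-first search in $\{0,1\}^r$ finds the least number of true points whose conjunction is zero, and hence the largest such $k$. The other properties are checked directly.

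The next proposition is a variant of the reductions between clones in [12].

**Proposition 3.** *Let $\mathcal S^+=\{u(s)\mid s\in\mathcal S,\ u\in C\text{ unary}\}$. Then $Cl_C(\mathcal S)=Cl_{C^{\mathrm{id}}}(\mathcal S^+)$.*

*Proof.* The right side contains $\mathcal S$ and is contained in the left side. It is closed under $C^{\mathrm{id}}$ and contains the constant vectors given by $C$. If $\neg\in C$, then $\mathcal S^+$ is closed under negation and $C^{\mathrm{id}}$ is closed under duality. The identity $\neg f(v^1,\dots,v^t)=\bar f(\neg v^1,\dots,\neg v^t)$ then shows by induction that the right side is closed under negation. It is therefore closed under $C$. ∎

We have $|\mathcal S^+|\le 4m$, and complementing all vectors exchanges a clone with its dual. So it suffices to treat the clones of the table.

### 3.1 Conjunction

For $X\subseteq[n]$, let $\mathrm{cl}(X)$ be the intersection of the members of $\mathcal S$ containing $X$, with $\mathrm{cl}(X)=[n]$ if there is none. A member of $\mathcal S$ contains $X$ if and only if it contains $\mathrm{cl}(X)$. Hence $\mathrm{cl}(\mathrm{cl}(X)\cup Y)=\mathrm{cl}(X\cup Y)$. Put
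$$\mathcal L_\ell=\{\mathrm{cl}(X)\mid X\subseteq[\ell]\},\qquad J(X,i)=\mathrm{cl}(X\cup\{i\}).$$
Then $\mathcal L_0\subseteq\dots\subseteq\mathcal L_n=Cl_{E_2}(\mathcal S)\cup\{[n]\}$, and
$$\mathcal L_{\ell+1}=\mathcal L_\ell\cup\{J(X,\ell+1)\mid X\in\mathcal L_\ell\}.$$
Every $X\in\mathcal L_\ell$ satisfies $X=\mathrm{cl}(X\cap[\ell])$, and $J(X,i)\in\mathcal L_\ell$ for all $i\le\ell$.

Building a lattice incrementally is classical (see for instance [13]), but evaluating $J$ from its definition requires a scan of $\mathcal S$. We evaluate it instead by a recurrence on the part of the lattice already built, in which each member of $\mathcal S$ enters at a single place. This is in the spirit of the fast zeta transform of Björklund et al. [3], where the lattice is given in advance.

**Lemma 4.** *Let $e=\ell+1\le n$ and $X\in\mathcal L_\ell$. Let $E(X)$ be the intersection of the sets $s\in\mathcal S$ such that $e\in s$ and $s\cap[\ell]=X\cap[\ell]$. Then, with empty intersections equal to $[n]$,*
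$$J(X,e)=E(X)\cap\bigcap_{i\in[\ell]\setminus X}J(J(X,i),e).\tag{1}$$

*Proof.* Both sides are intersections of members of $\mathcal S$, and we show that the same members occur. Let $s\in\mathcal S$ contain $X\cup\{e\}$. Either $s\cap[\ell]=X\cap[\ell]$, and $s$ occurs in $E(X)$, or $s$ contains some $i\in[\ell]\setminus X$. In the second case $s$ contains $J(X,i)\cup\{e\}$, so it occurs in $J(J(X,i),e)$.

Conversely, a set occurring in $E(X)$ contains $e$ and $\mathrm{cl}(X\cap[\ell])=X$. A set occurring in $J(J(X,i),e)$ also contains $X\cup\{e\}$. ∎

**Proposition 5.** *$Cl_{E_2}(\mathcal S)$ can be enumerated with precomputation $O(mn^2)$ and delay $O(n^2)$.*

*Proof.* We maintain a dictionary with one record for each $X\in\mathcal L_\ell$. The record holds pointers to the records of $J(X,1),\dots,J(X,\ell)$. We start from $\mathcal L_0=\{\mathrm{cl}(\emptyset)\}$. Stage $e=\ell+1$ has four steps.

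1. Index the records by the keys $X\cap[\ell]$, which are distinct, and initialize every $E(X)$ to $[n]$. For each $s\in\mathcal S$ containing $e$, find the record $X$ with key $s\cap[\ell]$ and intersect $E(X)$ with $s$. This record exists, since $\mathrm{cl}(s\cap[\ell])$ has that key.
2. Compute the sets $J(X,e)$ by (1), for $X\in\mathcal L_\ell$ in order of decreasing cardinality. The values needed are available, since $J(X,i)\supsetneq X$ when $i\notin X$.
3. Look up each $J(X,e)$ in the dictionary, create a record if it is new, and store the pointer.
4. For each new set $Y=J(X,e)$, fill its record using $J(Y,e)=Y$ and $J(Y,i)=J(J(X,i),e)$ for $i\le\ell$.

Each step costs $O(n)$ per element of $\mathcal L_\ell$ or of $\mathcal S$. The stage thus takes time $O(n(|\mathcal L_\ell|+m))$.

We produce each set when its record is created, except that $[n]$ is produced only if it belongs to $\mathcal S$. At any moment of stage $\ell+1$, at least $|\mathcal L_\ell|-1$ solutions have been produced. Since the sizes $|\mathcal L_j|$ are nondecreasing, the elapsed time is $O(n^2(|\mathcal L_\ell|+m))$. Lemma 1 applies with $d=O(n^2)$ and $B=m+1$. ∎

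By complementation, the same bounds hold for the unions of $m$ subsets of $[n]$. This answers the questions on unions from [7] and [15].

**Open problem 1.** Can $Cl_{E_2}(\mathcal S)$ be enumerated with strong polynomial delay and polynomial space?

### 3.2 Algebraic operations and majority

In these cases the algorithms of [12] are already good enough. The set $Cl_{L_2}(\mathcal S)$ is the affine hull of $\mathcal S$ over $\mathbb F_2$. Gaussian elimination followed by a Gray code lists it with delay $O(n)$ and polynomial space. For the other clones we quote the following result, which relies on the Baker–Pixley theorem [2].

**Proposition 6** ([12, Section 3.5]). *For a fixed clone $C$ containing $Th_k^{k+1}$, the set $Cl_C(\mathcal S)$ can be enumerated with delay $O(n^k)$, polynomial precomputation and polynomial space.*

With $k=2$, this gives delay $O(n^2)$ for $D_2,D_1,M_2$ and $R_2$.

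### 3.3 The infinite parts

Let $C$ be $S_{10}^k$ or $S_{12}^k$, with $2\le k\le\infty$. Idempotent operations preserve constant coordinates and equalities between coordinates. We therefore delete the coordinates which are constant on $\mathcal S$, and keep one coordinate from each class of identical ones. A solution is restored in time $O(n)$. If no coordinate remains, there is only one solution.

Let $a_j$ be the intersection of the members of $\mathcal S$ containing $j$. For $S_{10}^k$, write $i\preceq j$ when $i\in a_j$. This is a partial order, because no two coordinates are identical. For $S_{12}^k$, let $\preceq$ be equality. An *ideal* is a downward closed subset of $[n]$. In both cases the members of $\mathcal S$ are ideals.

Let $\mathcal R_k$ be the set of ideals $v$ such that every subset of $v$ of size at most $k$ is contained in a member of $\mathcal S$.

**Lemma 7.** *An ideal $v$ belongs to $\mathcal R_k$ if and only if one of the following holds:*

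* *(a) $v$ is contained in a member of $\mathcal S$;*
* *(b) $v$ has more than $k$ maximal elements, and $v\setminus\{i\}\in\mathcal R_k$ for each maximal element $i$.*

*Proof.* Condition (a) is clearly sufficient. Under (b), a subset of $v$ of size at most $k$ misses some maximal element $i$. It lies in $v\setminus\{i\}$, hence in a member of $\mathcal S$.

Conversely, let $v\in\mathcal R_k$. If $v$ has at most $k$ maximal elements, some $s\in\mathcal S$ contains them all, and $v\subseteq s$ because $s$ is an ideal. Otherwise (b) holds, since every ideal contained in $v$ belongs to $\mathcal R_k$. ∎

Similar descriptions of the closure appear in [12, Sections 3.4 and 6.4]. We prove the one we need for all $k$.

**Lemma 8.** $Cl_C(\mathcal S)=\mathcal R_k$.

*Proof.* We have $\mathcal S\subseteq\mathcal R_k$. The operations $x\wedge(y\vee z)$ and $Th_k^{k+1}$ are monotone, so they map ideals to ideals. In the case of $S_{12}^k$ every set is an ideal. The two ternary generators return a subset of their first argument. If $I\subseteq Th_k^{k+1}(v^1,\dots,v^{k+1})$ and $|I|\le k$, then each element of $I$ is missing from at most one argument, so some argument contains $I$. Hence $\mathcal R_k$ is closed under $C$.

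For the converse, note that $C$ contains $\wedge$ and $x\wedge(y\vee z)$. For $S_{12}^k$ this follows from
$$x\wedge y=x\wedge(x\to y),\qquad x\wedge(y\vee z)=x\wedge\big((x\wedge(y\to z))\to z\big).$$
So the closure contains every $a_j$, and also $\emptyset=\bigcap_{s\in\mathcal S}s$.

We claim that it contains every principal ideal $\{i\mid i\preceq j\}$. For $S_{10}^k$ this ideal is $a_j$. For $S_{12}^k$ we can form differences, as $x\setminus y=x\wedge(y\to\emptyset)$. Removing from $a_j$ the sets $a_i$ with $i\in a_j\setminus\{j\}$ leaves $\{j\}$, because none of these sets contains $j$.

We now show by induction on $|v|$ that every $v\in\mathcal R_k$ is in the closure. In case (a) of Lemma 7, $v$ is a union of principal ideals inside some $s\in\mathcal S$, and the operation $s\wedge(y\vee z)$ forms this union. In case (b), take distinct maximal elements $i_1,\dots,i_{k+1}$ of $v$. Then $v=Th_k^{k+1}(v\setminus\{i_1\},\dots,v\setminus\{i_{k+1}\})$. ∎

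Condition (b) lets us test a set by looking at its immediate subsets, as in the Apriori algorithm [1]. This avoids the membership problem.

**Proposition 9.** *Given $\mathcal S$ and $k$, the set $\mathcal R_k$ can be enumerated with precomputation $O(mn^2)$ and delay $O(n^2)$.*

*Proof.* We may replace $k$ by $\min(k,n)$. To *discover* a set means to insert it in a dictionary and in a queue, unless it is already in the dictionary. A second dictionary holds counters, which are initially zero. We first compute $\preceq$ and discover the members of $\mathcal S$. While the queue is nonempty, we remove a set $v$ from it, output $v$, and do the following.

1. For each maximal element $i$ of $v$, discover $v\setminus\{i\}$.
2. For each $j\notin v$ such that $w=v\cup\{j\}$ is an ideal, increment the counter of $w$. If the counter now equals the number of maximal elements of $w$, and this number exceeds $k$, discover $w$.

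In step 2, $j$ is necessarily maximal in $w$. So the counter of $w$ is the number of maximal elements $i$ of $w$ for which $w\setminus\{i\}$ has been output. By Lemma 7, only members of $\mathcal R_k$ are discovered.

Every ideal contained in some $s\in\mathcal S$ is reached from $s$ by deleting maximal elements one at a time, so it is discovered. The other members of $\mathcal R_k$ are discovered in step 2, by Lemma 7 and induction on their size.

Each output leads to the inspection of at most $n$ sets. With the principal ideals stored as words, testing one set and counting its maximal elements takes time $O(n)$, as does each dictionary operation. ∎

### 3.4 Limits of the infinite parts

For $k=\infty$ we can dispense with the dictionaries. The amortization is the one used for monotone DNF in [7], extended to ideals.

**Proposition 10.** *$\mathcal R_\infty$ can be enumerated with precomputation $O(mn^2)$, delay $O(n^2)$ and polynomial space.*

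*Proof.* The solutions are the ideals contained in a member of $\mathcal S$. Number the coordinates along a linear extension of $\preceq$, and traverse the tree of prefixes of solutions depth first. At a node $p$ we keep a list $\Lambda_p$ of at most $m$ distinct solutions with prefix $p$, such that every solution with prefix $p$ is contained in one of them. At the root the list is $\mathcal S$.

Let $e$ be the next coordinate. The list of the child $p1$ consists of the members of $\Lambda_p$ containing $e$, and this child exists exactly when that list is nonempty. The list of the child $p0$ is obtained by deleting all elements $j\succeq e$ from each member of $\Lambda_p$, and removing duplicates. These deletions do not affect earlier coordinates, and an ideal avoiding $e$ avoids all such $j$. So the invariant is preserved.

A node costs $O(n|\Lambda_p|)$, and $|\Lambda_p|$ is at most the number of leaves below $p$. Consider a time interval in which $t$ solutions are produced. The nodes whose subtrees are entirely traversed in the interval cost $O(n^2t)$ in total, since each leaf has $n+1$ ancestors. The other nodes handled in the interval lie on two branches, and cost $O(n^2m)$. The second item of Lemma 1 applies with $d=O(n^2)$ and $B=m$. ∎

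*Proof of Theorem 2.* Identify the clone and apply Proposition 3, complementing the vectors if necessary. For $I_2$, output $\mathcal S^+$. For the other clones of the table, use Proposition 5, Section 3.2, or Lemma 8 with Proposition 9. Proposition 6 is used for only four clones, so all constants are absolute.

For the statement on space, replace Proposition 9 by Proposition 6 when $k$ is finite, and by Proposition 10 when $k=\infty$. ∎

## 4 Non uniform operators

Following [12], let $\uparrow_i$ and $\downarrow_i$ be the unary operators which set coefficient $i$ to $1$ and to $0$ respectively, and leave the other coefficients unchanged. The input now also contains a set $\mathcal O$ of such operators.

**Theorem 11.** *There is a deterministic algorithm which, given $\mathcal S$, $\mathcal F$ and $\mathcal O$, enumerates $Cl_{\mathcal F\cup\mathcal O}(\mathcal S)$ with delay $O(n^3)$ after a polynomial precomputation. The delay is $O(n^2)$ if some operation of $\mathcal F$ depends on at least two variables.*

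When all operations are essentially unary, the closure is a union of subcubes, that is, the set of models of a DNF formula. The main work is therefore the next theorem. We remove repeated and contradictory terms, so that $m\le3^n$, and we assume $n\geq 2$.

**Theorem 12.** *The models of a DNF formula with $m$ terms and $n$ variables can be enumerated deterministically, in lexicographic order, with delay $O(n^2\log(mn))$. The precomputation takes time $O(m^2n^6\log(mn))$, and the space is $O(m^2n^4)$ words.*

### 4.1 Reduction to subcubes

**Lemma 13.** *Let $C=\langle\mathcal F\rangle$. In polynomial time, one can compute at most $4m$ subcubes whose union $Q$ satisfies $Cl_{\mathcal F\cup\mathcal O}(\mathcal S)=Cl_{C^{\mathrm{id}}}(Q)$. If $C^{\mathrm{id}}\ne I_2$, then $Q$ can be replaced by an explicit set of $O(mn^2)$ vectors.*

*Proof.* If $\neg\in C$, each of $\uparrow_i$ and $\downarrow_i$ is obtained from the other by conjugation with $\neg$. We may then assume that $\mathcal O$ contains both or neither.

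For $s\in\mathcal S^+$, let $K_s$ be the subcube of vectors $v$ such that, for every $i$, either $v_i=s_i$ or $\mathcal O$ contains the operator setting coefficient $i$ to $v_i$. Let $Q$ be the union of these subcubes. Then $\mathcal S\subseteq Q\subseteq Cl_{\mathcal F\cup\mathcal O}(\mathcal S)$, and $Q$ is closed under $\mathcal O$ and under the unary operations of $C$.

By Proposition 3, $Cl_{C^{\mathrm{id}}}(Q)=Cl_C(Q)$. This set is also closed under $\mathcal O$, because
$$o(f(v^1,\dots,v^t))=f(o(v^1),\dots,o(v^t))$$
for every $o\in\mathcal O$ and every idempotent $f$. This proves the first claim.

If $C^{\mathrm{id}}\neq I_2$, the table of Section 3 shows that it contains one of $\vee$, $\wedge$, $maj$ and $x+y+z$. In each subcube, keep the $O(n^2)$ points at Hamming distance at most two from its least element $a$ or from its greatest element. If $v$ is in the subcube and $i,j,l$ are distinct elements of $v\setminus a$, then
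$$v=(v\setminus\{i\})\vee(v\setminus\{j\})=maj(v\setminus\{i\},v\setminus\{j\},v\setminus\{l\})=(v\setminus\{i\})+(v\setminus\{j\})+(v\setminus\{i,j\}).$$
By induction on $|v\setminus a|$, the points kept generate the subcube under each of these three operations. The case of $\wedge$ is dual to that of $\vee$. ∎

Theorem 11 follows from Lemma 13, by Theorem 2 when $C^{\mathrm{id}}\ne I_2$ and by Theorem 12 otherwise. It remains to prove Theorem 12.

### 4.2 Sums of subcubes

Let $A_1,\dots,A_M$ be subcubes of $\mathbb F_2^\ell$, where $\ell\le n$, and let $c(x)$ be the number of them containing $x$. We want to evaluate $c$ on a known superset of its support, without spending time $M$ on each point.

We hash the points into a small table, recover the values at isolated points, and repeat. This scheme, and the idea of obtaining the superset from a coarser instance, come from sparse convolution [6, 9]. Linear hashing over $\mathbb F_2$ is used in the same way for the sparse Walsh–Hadamard transform [10]. What makes the scheme work for DNF is that a linear map sends a subcube to an affine subspace, and either its direction space or the orthogonal of that space is small.

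Throughout, $b=O(n)$ and $M\le2^{O(n)}$, so all integers below fit in $O(1)$ words.

**Lemma 14.** *Given a linear map $H:\mathbb F_2^\ell\to\mathbb F_2^b$, the table of the $2^b$ values*
$$c_H(y)=\sum_{x:\,Hx=y}c(x)$$
*can be computed in time $O\big(b2^b+M(2^{b/2}+n^2)\big)$.*

*Proof.* Initialize two integer tables $T_1,T_2$, indexed by $\mathbb F_2^b$, to zero. Let $A$ be one of the subcubes. Its image is an affine subspace $a+V$, each point of which has $|A|/|V|$ preimages in $A$. Gaussian elimination gives $a$ and bases of $V$ and $V^\perp$ in time $O(n^2)$.

If $\dim V\le b/2$, add $|A|/|V|$ to $T_1(y)$ for every $y\in a+V$. Otherwise $|V^\perp|<2^{b/2}$, and we use the identity
$$\frac{|A|}{|V|}\,\mathbf 1_{a+V}(y)=2^{-b}\sum_{\xi\in V^\perp}|A|\,(-1)^{\xi\cdot a}(-1)^{\xi\cdot y}.$$
It holds because $\sum_{\xi\in V^\perp}(-1)^{\xi\cdot z}$ equals $2^b/|V|$ for $z\in V$ and vanishes for $z\notin V$. Accordingly, add $|A|(-1)^{\xi\cdot a}$ to $T_2(\xi)$ for every $\xi\in V^\perp$. In both cases a Gray code over the basis performs the updates, including the signs, in time $O(2^{b/2})$.

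When all subcubes have been treated,
$$c_H(y)=T_1(y)+2^{-b}\sum_{\xi}T_2(\xi)(-1)^{\xi\cdot y}.$$
One fast Walsh–Hadamard transform computes this sum for all $y$ with $O(b2^b)$ additions and subtractions. ∎

The hash function is found by the method of conditional expectations.

**Lemma 15.** *Given a set $U\subseteq\mathbb F_2^\ell$ of size $u$, one can compute in time $O(unb)$ a linear map $H:\mathbb F_2^\ell\to\mathbb F_2^b$ such that at most $u^2/2^b$ points of $U$ share their image with another point of $U$.*

*Proof.* We choose the rows of $H$ one after another. The rows already chosen partition $U$ into buckets of points with equal images. We show how to find a row $h$ which separates at least half of the pairs lying in a common bucket. After $b$ rows at most $\binom u2/2^b$ such pairs remain, which gives the bound.

Choose $h_1,\dots,h_\ell$ in order. Consider a pair $\{x,y\}$ in a common bucket whose last differing coordinate is $j$. The value $h\cdot(x+y)$ depends only on $h_1,\dots,h_j$, and it flips with $h_j$. Hence one of the two values of $h_j$ separates at least half of these pairs, whatever the later choices are. Every pair is accounted for at exactly one index $j$.

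To find the better value, group the points of each bucket according to their coordinates after $j$. In a group, let $n_{\alpha\beta}$ be the number of points with $x_j=\alpha$ and $\sum_{i<j}h_ix_i=\beta$. Among the pairs of this group which differ at $j$:

* the choice $h_j=0$ separates $n_{00}n_{11}+n_{01}n_{10}$ pairs;
* the choice $h_j=1$ separates $n_{00}n_{10}+n_{01}n_{11}$ pairs.

We sum these numbers over the groups and take the larger total.

Sort $U$ once, in time $O(un)$, with the last coordinate most significant, and preserve this order when splitting buckets. The groups are then contiguous. If the partial sums $\sum_{i<j}h_ix_i$ are maintained, each $h_j$ is found by a scan in time $O(u)$. ∎

**Proposition 16.** *Let $M\ge n$ and $B=M^2$, and let $b$ satisfy $4B\le2^b<8B$. Given at most $M$ subcubes and a set $K$ of size at most $2B$ containing all of them, their union can be computed in time $O(Bnb)$ and space $O(B)$.*

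*Proof.* We compute $c(x)$ for every $x\in K$. Let $U$ be the set of points of $K$ whose value is still unknown. Initially $U=K$.

In one round, apply Lemma 15 to $U$, and compute $c_H$ by Lemma 14. For each $x\in K\setminus U$, subtract the known value $c(x)$ from the entry $Hx$. Since $c$ vanishes outside $K$, the entry $y$ now holds the sum of $c(x)$ over the points $x\in U$ with $Hx=y$. This gives $c(x)$ for every $x\in U$ which shares its image with no other point of $U$.

As $|U|\le2^b/2$, at least half of $U$ is resolved in each round, so there are at most $b$ rounds. The calls to Lemma 15 cost $O(Bnb)$ in total, since $|U|$ decreases geometrically. The rest of a round costs
$$O\big(bB+M(\sqrt B+n^2)+Bn\big)=O(Bn).$$
The union is the set of points of $K$ at which $c$ is positive. ∎

### 4.3 Models of a DNF formula

*Proof of Theorem 12.* Put $M=m(n+1)^2$ and $B=M^2$, and choose $b$ as in Proposition 16. Then $b=O(\log(mn))$, which is $O(n)$. Vectors are compared lexicographically. For $z\in\{0,1\}^\ell$, each of the sets $\{y\mid y\ge z\}$ and $\{y\mid y\le z\}$ is a union of at most $\ell+1$ subcubes.

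Fix a vector $z\in\{0,1\}^n$, and let $W$ be the set of models which are at least $z$. We show how to compute a *batch*, consisting of the $\min(B,|W|)$ smallest elements of $W$, in time $O(Bn^2b)$ and space $O(B)$.

The set $W$ is a union of at most $m(n+1)$ explicit subcubes. If there is none, the batch is empty. Otherwise, let $W_\ell$ be the projection of $W$ on the first $\ell$ coordinates, which is again a union of at most $m(n+1)$ subcubes. Let $P_\ell$ consist of the $\min(B,|W_\ell|)$ smallest elements of $W_\ell$. The set $P_0$ contains only the empty word, and $P_n$ is the batch.

Suppose that $P_\ell$ is known, with $\ell<n$, and let $p$ be its largest element. Consider
$$W'=\{y\in W_{\ell+1}\mid (y_1,\dots,y_\ell)\le p\}.$$
This set is a union of at most $M$ explicit subcubes. It is contained in $K=P_\ell\times\{0,1\}$, which has size at most $2B$. Proposition 16 therefore computes $W'$ in time $O(Bnb)$.

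The set $W'$ is an initial segment of $W_{\ell+1}$. If $|P_\ell|<B$, then $P_\ell=W_\ell$ and $W'=W_{\ell+1}$. If $|P_\ell|=B$, then $|W'|\ge B$, because every element of $P_\ell$ has an extension in $W_{\ell+1}$. In both cases $P_{\ell+1}$ consists of the $\min(B,|W'|)$ smallest elements of $W'$. After $n$ such steps we have the batch.

The precomputation produces the batch for $z=(0,\dots,0)$. A batch is the last one if it has fewer than $B$ elements or contains $(1,\dots,1)$. Otherwise, while outputting its $B$ elements, we compute the next batch, taking for $z$ the successor of its largest element. Spending $O(n^2b)$ steps on this computation per output is enough to complete it in time.

Every model is thus output exactly once, in order, with delay $O(n^2b)$. Only two batches are stored at any moment. The bounds on precomputation and space follow from $B=m^2(n+1)^4$. ∎

The precomputation is polynomial in the size of the formula and the delay is $O(n^3)$, so the DNF Enumeration Conjecture of [7] does not hold.

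**Open problem 2.** Can the models of a DNF formula be enumerated with delay polynomial in $n$ after a precomputation of time $m\cdot n^{O(1)}$?
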